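\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}_\star}
\newcommand{\Xs}{X_\star}
\newcommand{\Ys}{Y_\star}
\newcommand{\Ss}{S_\star}
\newcommand{\ls}{\lambda_\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\rank}{rank}
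\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Burer-Monteiro method at the rank of the solution]
{The Burer-Monteiro method converges at the rank of the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Burer-Monteiro method replaces the variable $X$ of a semidefinite program (SDP) by $YY^T$, where $Y$ has $p$ columns, and applies the augmented Lagrangian method (ALM) to the resulting nonconvex problem.
  In practice it tends to work once $p$ passes the rank~$r$ of the solution.
  The known global guarantees for general SDPs with $m$ constraints need $p\gtrsim\sqrt{2m}$, and below that value spurious local minima persist under perturbation.

  We prove that $p\geq r$ is enough.
  Under strict complementarity, ALM converges to the global optimum from every starting point whenever its penalty is below an explicit threshold, and this threshold is sharp.
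  The subproblems only have to be solved to approximate second-order criticality.
  Without strict complementarity we obtain convergence on average, with a slowly decreasing penalty, or with any fixed penalty for feasibility problems.
  Finally, after a random perturbation of magnitude~$\sigma$ of an arbitrary SDP, with high probability the instance either has no solution, or ALM finds it to accuracy~$\eps$ in $\poly(n,m,1/\sigma)\log(1/\eps)$ steps for every $p\geq r$.
  This answers a question of Cifuentes and Moitra, and does so at the smallest possible rank.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\SS^n$ be the space of real symmetric $n\times n$ matrices.
We study the \emph{semidefinite program}
\begin{equation}\label{eq:sdp}\tag{\textit{SDP}}
  \min_{X\in\SS^n}\; C\bullet X
  \quad\text{ subject to }\quad
  \cA(X)=b,\quad X\succeq 0,
\end{equation}
with data $C\in\SS^n$, $b\in\RR^m$ and $\cA(X)=(A_i\bullet X)_{i=1}^m$, $A_i\in\SS^n$.
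In many applications the solution has rank $r\ll n$.
The Burer-Monteiro method~\cite{BM03,BM05} exploits this by passing to the problem
\begin{equation}\label{eq:bm}\tag{\textit{BM}}
  \min_{Y\in\RR^{n\times p}}\; C\bullet YY^T
  \quad\text{ subject to }\quad
  h(Y):=\cA(YY^T)-b=0 .
\end{equation}
Burer and Monteiro solved~\eqref{eq:bm} with the \emph{augmented Lagrangian method} (ALM) of Hestenes and Powell~\cite{Hestenes,Powell}, and so do several current large-scale solvers~\cite{DLY,LLGY,MSC}.
Given a penalty $\rho>0$, ALM alternates between a local minimization over~$Y$ of
\begin{equation}\label{eq:lagrangian}
  L_\rho(Y,\lambda):=C\bullet YY^T-\lambda^Th(Y)+\tfrac{\rho}{2}\|h(Y)\|^2
\end{equation}
and the multiplier update $\lambda\leftarrow\lambda-\rho\,h(Y)$.

The basic question is how large $p$ has to be.
Clearly $p\geq r$ is necessary, and in experiments little more is needed.
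The general theory asks for much more.
Write $\tau(k):=\binom{k+1}{2}$.
Every extreme point of the feasible set has a rank $r$ with $\tau(r)\leq m$; this is the Barvinok-Pataki bound~\cite{Barvinok,Pataki}.
Boumal, Voroninski and Bandeira~\cite{BVB} proved that if $\tau(p)>m$, the cost is generic, and the domain of~\eqref{eq:bm} is smooth, then all 2nd-order critical points (2-critical points, for short) are optimal.
Cifuentes and Moitra~\cite{CM} turned this into a polynomial time guarantee in the framework of smoothed analysis~\cite{ST}.
They assume that $\tau(p)$ exceeds $m$ by a constant factor and that the domain is compact and smooth.
Their running time is polynomial in the inverse accuracy, and their local method was designed for the analysis.
They ask whether ALM has a polynomial time guarantee~\cite[Problem~7.1]{CM}.

These results work by excluding spurious critical points, and that approach cannot go further.
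Waldspurger and Waters~\cite{WW} showed that for the Max-Cut SDP, and each $p$ with $\tau(p)+p\leq m$, there is a set of costs of positive measure for which $r=1$ and \eqref{eq:bm} has a spurious local minimum.
The success of the method in the range $r\leq p\lesssim\sqrt{2m}$ has therefore lacked a general explanation, and is singled out as an open question in~\cite{Waldspurger}.

We show that ALM is not subject to this obstacle.
The usual analysis takes $\rho$ large, so that the local minima of~\eqref{eq:bm} become attractors.
If $\rho$ is small instead, then only the global minima attract, and they attract every trajectory.

\begin{theorem}[small penalty $\Rightarrow$ optimal $|$ Informal]\label{thm:informal1}
  Suppose that:
  \begin{itemize}
    \item \eqref{eq:sdp} has a strictly complementary solution $\Xs$ of rank~$r$, and $\gamma$ is the smallest nonzero eigenvalue of the corresponding dual slack matrix.
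    \item The rank satisfies $p\geq r$.
    \item The penalty satisfies $\displaystyle\rho<\frac{p}{r}\cdot\frac{\gamma}{\|\cA\|^2\,\|\Xs\|_2}$.
  \end{itemize}
  Then ALM converges to the global optimum from every starting point, whichever 2-critical points of the subproblems it selects.
  For every $p\geq r\geq1$ there is an instance on which this fails as soon as $\rho$ reaches the threshold.
  \emph{See Theorem~\ref{thm:main} and Proposition~\ref{thm:sharp}.}
\end{theorem}

The theorem makes no genericity or smoothness assumption, and $m$ plays no role in it.
It is not a landscape result: both \eqref{eq:bm} and the subproblems may have spurious local minima.
We prove that \emph{every} 2-critical point of a subproblem, spurious or not, moves the multiplier toward the dual solution.
The loss due to nonconvexity turns out to be at most a linear function of $YY^T$, proportional to~$\rho$, and the dual slack matrix absorbs it.

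The threshold depends on the solution, and strict complementarity may fail.
Both issues disappear if we let the penalty decrease, at the price of a weaker form of convergence.

\begin{theorem}[Degenerate problems $|$ Informal]\label{thm:informal2}
  Suppose that:
  \begin{itemize}
    \item The solution set of \eqref{eq:sdp} is nonempty and bounded, and the dual optimum is attained.
    \item Every solution has rank at most~$p$.
    \item The $k$-th penalty is $k^{-1/3}$. If $C=0$, any constant is also allowed.
  \end{itemize}
  Then all but a vanishing fraction of the ALM iterates approach the solution set.
  \emph{See Theorem~\ref{thm:degenerate}.}
\end{theorem}

To bound the running time we need to control~$\gamma$.
We do so through an isolation lemma for convex sets, which shows that a small random perturbation makes $\gamma$ inverse polynomial.
This leads to a guarantee with no hypothesis on the underlying instance.

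\begin{theorem}[Polytime optimality $|$ Informal]\label{thm:informal3}
  Take any data $(\cA,b,C)$ of norm at most one, and apply a random perturbation of magnitude~$\sigma$.
  With high probability, one of the following holds:
  \begin{itemize}
    \item \eqref{eq:sdp} is infeasible or unbounded.
    \item \eqref{eq:sdp} has a unique solution $\Xs$, and for every $p\geq\rank\Xs$, ALM with a suitable fixed penalty finds $Y$ with $\|YY^T-\Xs\|\leq\eps$ in $\poly(n,m,\sigma^{-1})\log(1/\eps)$ steps.
  \end{itemize}
  \emph{See Theorem~\ref{thm:complete}.}
\end{theorem}

A step is a line search along the gradient or along a direction of negative curvature, and it uses $O(np+m)$ memory besides the data.
Compared with~\cite{CM}, the rank drops from about $\sqrt{2m}$ to the optimal value~$r$, the dependence on the accuracy becomes logarithmic, the assumptions on the domain are gone, and no separate feasibility phase is needed.
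When the constraints have a structure that should be preserved, it is enough to perturb~$C$, provided that Slater's condition holds.
Our bound is then polynomial in~$1/\eps$ (Corollary~\ref{thm:costonly}).
This answers the question of Cifuentes and Moitra in their own model.

Section~\ref{s:alm} describes ALM and the notion of criticality that we use.
Theorems~\ref{thm:informal1} and~\ref{thm:informal2} are proved in Sections~\ref{s:optimality} and~\ref{s:degenerate}.
Section~\ref{s:perturbed} studies the conditioning of perturbed SDPs.
Section~\ref{s:complexity} derives the running time bounds, including Theorem~\ref{thm:informal3}, and Section~\ref{s:discussion} discusses their scope.

\subsection*{Related work}

Burer and Monteiro~\cite{BM05} analyzed ALM under hypotheses on its iterates.
Recent work falls into three groups.
The first increases the rank until each convex subproblem is solved, as in~\cite{MSC}; the rank may then grow with the accuracy.
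The second stays above the Barvinok-Pataki bound.
Li et al.~\cite{LLGY} prove there that accumulation points are optimal for generic costs, assuming smoothness and bounded multipliers.
Complexity bounds for variants of ALM on general nonconvex programs~\cite{XW,HLP} also belong here, since they only promise approximate 2-critical points of~\eqref{eq:bm}.
The third group is local.
The closest work to ours is by Ding, Lu and Yang~\cite{DLY}, who allow any $p\geq r$ under strict complementarity and primal uniqueness.
They prove that gradient descent solves the subproblems at a linear rate when both the multiplier and the factor start near a solution.
They also give examples in which the convex subproblem has only solutions of high rank.
Theorem~\ref{thm:informal1} shows that such subproblems do not need to be solved globally.
Local error bounds for $p\geq r$ are studied in~\cite{Ding}.

Smoothed analyses of the landscape before~\cite{CM} include~\cite{PJB}.
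In the worst case, spurious local minima exist for Max-Cut up to $p=n/2$~\cite{OSV}.
Benign landscapes at small rank are known for special families.
For synchronization problems it suffices that $p$ be large compared with the condition number of the dual certificate~\cite{MB,REW}.
Those papers compare a 2-critical point directly with the certificate, an idea that we also use.

Memory $O(nr+m)$ can also be achieved by convex methods, which solve the dual problem or maintain a sketch of the primal variable~\cite{DYCTU,YTFCU}.
Extragradient methods with rank-truncated projections converge from a warm start~\cite{GK}.
Our contribution is a global guarantee for the factorized method itself.

\section{Critical points of the augmented Lagrangian}\label{s:alm}

Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, $\|\cdot\|_2$ is the spectral norm, and $\|\cA\|$ is the operator norm of $\cA:\SS^n\to\RR^m$.
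For a nonsymmetric matrix~$Z$ we put $\cA(Z):=\cA(\frac12(Z+Z^T))$.
We assume $1\leq p\leq n$.
Each occurrence of $\poly(\cdot)$ denotes a universal polynomial.

\subsection{Optimal pairs}

The dual of~\eqref{eq:sdp} maximizes $b^T\lambda$ subject to $S(\lambda)\succeq0$, where
\[
  S(\lambda):=C-\cA^*(\lambda),\qquad \cA^*(\lambda):=\textstyle\sum_i\lambda_iA_i .
\]
We call $(\Xs,\ls)$ an \emph{optimal pair} if both points are feasible and $\Ss:=S(\ls)$ satisfies $\Ss\bullet\Xs=0$.
Let $\opt$ and $\cX$ be the optimal value and the solution set of~\eqref{eq:sdp}.
Given an optimal pair, we measure the error of a matrix $X\succeq0$ by
\[
  \cE(X):=\|\cA(X)-b\|^2+\Ss\bullet X .
\]
Both terms are nonnegative, and
\begin{equation}\label{eq:value}
  C\bullet X-\opt=\Ss\bullet X+\ls^T(\cA(X)-b).
\end{equation}

\begin{lemma}\label{thm:residual}
  If $X_k\succeq0$ and $\cE(X_k)\to0$, then $\cA(X_k)\to b$ and $C\bullet X_k\to\opt$.
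  If moreover $\cX$ is bounded, then $\dist(X_k,\cX)\to0$.
\end{lemma}
\begin{proof}
  The first claim follows from~\eqref{eq:value}, and it shows that all limit points lie in~$\cX$.
  If $\|X_k\|\to\infty$ along a subsequence, then a limit point $Z$ of $X_k/\|X_k\|$ satisfies $Z\succeq0$, $\cA(Z)=0$, $C\bullet Z=0$.
  So $\cX$ contains a ray.
\end{proof}

Our running time bounds use a quantitative form of Slater's condition.

\begin{definition}\label{def:bounded}
  Let $R\geq1$.
  An instance is \emph{$R$-bounded} if:
  \begin{itemize}
    \item $\|\cA\|,\|b\|,\|C\|\leq R$.
    \item Optimal pairs exist, and all of them satisfy $\|\Xs\|,\|\ls\|\leq R$.
    \item There is $\lambda_\circ$ with $\|\lambda_\circ\|\leq R$ and $S(\lambda_\circ)\succeq R^{-1}I$.
  \end{itemize}
\end{definition}

For such an instance $\cA^*$ is injective, so $m\leq\tau(n)\leq n^2$.
Since $S(\lambda_\circ)\bullet X=\Ss\bullet X+(\ls-\lambda_\circ)^T\cA(X)$, every $X\succeq0$ satisfies
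\begin{equation}\label{eq:trace}
  \tr X\leq R\,\bigl(\cE(X)+2R\sqrt{\cE(X)}+2R^2\bigr).
\end{equation}

\subsection{The method}

Fix $\rho$ and $\lambda$, and put $\lambda^+:=\lambda-\rho\,h(Y)$.
The derivatives of~\eqref{eq:lagrangian} with respect to $Y$ are
\[
  \nabla L_\rho=2S(\lambda^+)Y,\qquad
  \nabla^2L_\rho[U,U]=2S(\lambda^+)\bullet UU^T+4\rho\|\cA(UY^T)\|^2 .
\]

\begin{definition}
  Let $\eps_1,\eps_2\geq0$.
  A point $Y$ is $(\eps_1,\eps_2)$-\emph{approximately 2-critical} (AC) for $L_\rho(\cdot,\lambda)$ if
  \begin{subequations}
  \begin{gather}
    (1+\|Y\|)\,\|S(\lambda^+)Y\|\leq\eps_1,\label{eq:first}\\
    S(\lambda^+)\bullet UU^T+2\rho\|\cA(UY^T)\|^2\geq-\eps_2\|U\|^2
    \quad\text{for all }U\in\RR^{n\times p}.\label{eq:second}
  \end{gather}
  \end{subequations}
\end{definition}

\begin{definition}
  A \emph{run of ALM} with penalties $\rho_k>0$ and tolerances $(\eps_{1,k},\eps_{2,k})$ is a sequence $(Y_k,\lambda_k)_{k\geq0}$ such that, for each $k\geq1$,
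  \[
    Y_k\text{ is $(\eps_{1,k},\eps_{2,k})$-AC for }L_{\rho_k}(\cdot,\lambda_{k-1}),
    \qquad
    \lambda_k=\lambda_{k-1}-\rho_k\,h(Y_k).
  \]
  We write $X_k:=Y_kY_k^T$.
\end{definition}

The convergence theorems hold for every run.
For the running time bounds we compute $Y_k$ by a standard \emph{inner method}, started at~$Y_{k-1}$.
It performs line searches along gradients and directions of negative curvature.
The details, and the proof of the following bound, are in Appendix~\ref{s:inner}.

\begin{proposition}\label{thm:inner}
  Let the instance be $R$-bounded, let $\rho,\eps_1,\eps_2\in(0,1]$, and let $B:=\max\{R,\rho^{-1},\|\lambda\|,\|Y\|\}$.
  Started at~$Y$, the inner method finds an $(\eps_1,\eps_2)$-AC point for $L_\rho(\cdot,\lambda)$ in a number of steps at most
  \[
    1+\poly(B)\,\bigl(\cE(YY^T)+\|\lambda-\ls\|^2\bigr)\max\{\eps_1^{-2},\eps_2^{-3}\}.
  \]
\end{proposition}

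\section{Optimality at the rank of the solution}\label{s:optimality}

In this section the instance is fixed and the penalty is constant.
We show that the distance from $\lambda_k$ to a dual solution decreases just as it does for the convex ALM~\cite{Rockafellar}.

\subsection{Statement of the theorem}

\begin{definition}
  Let $\gamma>0$.
  An optimal pair has \emph{gap $\gamma$ at rank $r$} if $\Ss\succeq\gamma Q$ for some orthogonal projector $Q$ of rank $n-r$.
\end{definition}

Equivalently, at most $r$ eigenvalues of $\Ss$ are smaller than~$\gamma$.
The condition forces $Q\Xs=0$, so $\rank\Xs\leq r$.
Strict complementarity is the case $r=\rank\Xs$.
Larger values of $r$ are allowed, and may give a larger gap.

The effect of nonconvexity is measured by the constant
\begin{equation}\label{eq:kappa}
  \kappa:=\min\Bigl\{\,\frac rp\,\|\cA\|^2\|\Xs\|_2,\;\;
  \frac{2}{p-r}\,\bigl\|\textstyle\sum_iA_i\Xs A_i\bigr\|_2\Bigr\},
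\end{equation}
where the second term is omitted if $p=r$.
The effect of inexactness is measured by
\begin{equation}\label{eq:omega}
  \omega:=\eps_1+\bigl(\eps_2+2(1+\rho\|\cA\|^2)\,\eps_1^{2/3}\bigr)\tr\Xs .
\end{equation}
We write $\omega_k$ for its value in the $k$-th iteration.

\begin{theorem}[small penalty $\Rightarrow$ optimal]\label{thm:main}
  Let $(\Xs,\ls)$ be an optimal pair with gap $\gamma$ at rank $r\leq p$.
  Let $\rho>0$ be such that $\theta:=1-\rho\kappa/\gamma>0$.
  Then every run of ALM with constant penalty~$\rho$ satisfies
  \begin{equation}\label{eq:fejer}
    \|\lambda_k-\ls\|^2+\rho^2\|h(Y_k)\|^2+2\rho\theta\,\Ss\bullet X_k
    \leq\|\lambda_{k-1}-\ls\|^2+2\rho\,\omega_k
  \end{equation}
  for all $k\geq1$.
  If $\sum_k\omega_k<\infty$, then $\sum_k\cE(X_k)<\infty$.
  In that case $\cA(X_k)\to b$ and $C\bullet X_k\to\opt$, and $\dist(X_k,\cX)\to0$ if $\cX$ is bounded.
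\end{theorem}

The condition on the penalty cannot be relaxed.

\begin{proposition}\label{thm:sharp}
  For all $p\geq r\geq1$ and $\gamma>0$ there is an instance with compact feasible set, and an optimal pair with gap $\gamma$ at rank $r=\rank\Xs$, with the following property.
  For every $\rho\geq\gamma/\kappa$, some run of ALM with penalty $\rho$ and zero tolerances stays forever at a point that is not optimal.
\end{proposition}

\subsection{Monotonicity at critical points}

If $X$ minimizes the convex subproblem, then $S=S(\lambda^+)$ satisfies $S\succeq0$ and $SX=0$, so that $S\bullet(\Xs-X)\geq0$.
This is the only property that the convex analysis uses.
The next lemma bounds its failure at a 2-critical point.
Testing~\eqref{eq:second} along the last singular vector of $Y$ is a familiar step~\cite{Journee,PJB,CM}.
The additional observation is that only the part of $\Xs$ outside the range of $Y$ sees the negative eigenvalues of~$S$.
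Since $p\geq r$, that part is controlled by the part of $Y$ outside the range of~$\Xs$.

\begin{lemma}\label{thm:key}
  Let $\Xs\succeq0$, and let $Q$ be an orthogonal projector of rank $n-r$ with $Q\Xs=0$, where $r\leq p$.
  Let $Y$ be $(\eps_1,\eps_2)$-AC for $L_\rho(\cdot,\lambda)$, and put $X:=YY^T$, $S:=S(\lambda^+)$.
  Then, with $\kappa,\omega$ as in \eqref{eq:kappa} and~\eqref{eq:omega},
  \[
    S\bullet(\Xs-X)\;\geq\;-\rho\kappa\,Q\bullet X-\omega .
  \]
\end{lemma}

\begin{proof}
  By~\eqref{eq:first} we have $S\bullet X\leq\|SY\|\|Y\|\leq\eps_1$.
  It remains to show that $S\bullet\Xs\geq-\rho\kappa\,Q\bullet X-(\omega-\eps_1)$.
  This is trivial for $r=0$, so let $r\geq1$ and $P:=I-Q$.
  We treat the two terms of~\eqref{eq:kappa} in turn.

  Let $s$ be the $p$-th singular value of~$Y$, and let $z\in\RR^p$ be a unit vector with $\|Yz\|=s$.
  For a unit vector $u\in\RR^n$, condition~\eqref{eq:second} with $U=uz^T$ reads
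  \begin{equation}\label{eq:test}
    u^TSu\geq-\eps_2-2\rho\,\|\cA(u(Yz)^T)\|^2 .
  \end{equation}
  If $s\leq\eps_1^{1/3}$, then $S\succeq-(\eps_2+2\rho\|\cA\|^2\eps_1^{2/3})I$, and we are done.

  Assume that $s>\eps_1^{1/3}$.
  Let $\Pi$ be the projector onto the range of~$Y$, which has rank~$p$, and let $\Pi':=I-\Pi$.
  Then $\|S\Pi\|_2\leq\|SY\|/s\leq\eps_1^{2/3}$, and hence $\|S-\Pi'S\Pi'\|_2\leq2\eps_1^{2/3}$.
  If $\Pi u=0$, the symmetric part of $u(Yz)^T$ has squared norm~$s^2/2$.
  So~\eqref{eq:test} gives $\Pi'S\Pi'\succeq-(\eps_2+\rho\|\cA\|^2s^2)\Pi'$.
  Using $\Xs\preceq\|\Xs\|_2P$, we obtain
  \begin{equation}\label{eq:almost}
    S\bullet\Xs\geq-\rho\|\cA\|^2\|\Xs\|_2\,s^2\alpha-(\eps_2+2\eps_1^{2/3})\tr\Xs,
    \qquad\alpha:=\Pi'\bullet P .
  \end{equation}
  Now $0\leq\alpha\leq r$ and $P\bullet\Pi=r-\alpha$, so
  \[
    Q\bullet\Pi=p-r+\alpha=\frac pr\,\alpha+(p-r)\Bigl(1-\frac\alpha r\Bigr)\geq\frac pr\,\alpha .
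  \]
  Since $X\succeq s^2\Pi$, it follows that $s^2\alpha\leq\frac rp\,Q\bullet X$.
  Substituting in~\eqref{eq:almost} gives the claim for the first term of~\eqref{eq:kappa}.

  For the second term, let $p>r$.
  The kernel of $PY$ contains $p-r$ orthonormal vectors.
  One of them, say $z$, satisfies
  \begin{equation}\label{eq:spare}
    \|Yz\|^2=\|QYz\|^2\leq Q\bullet X/(p-r).
  \end{equation}
  Write $\Xs=\sum_jy_jy_j^T$, apply~\eqref{eq:second} to each $U=y_jz^T$, and sum over~$j$:
  \[
    S\bullet\Xs+2\rho\,(Yz)^T\bigl(\textstyle\sum_iA_i\Xs A_i\bigr)(Yz)\geq-\eps_2\tr\Xs .
  \]
  Together with~\eqref{eq:spare}, this gives the claim.
\end{proof}

All of our convergence results follow from the next inequality.

\begin{proposition}\label{thm:onestep}
  In the setting of Lemma~\ref{thm:key}, assume also that $\cA(\Xs)=b$.
  Then for every $\mu\in\RR^m$,
  \begin{multline*}
    \|\lambda^+-\mu\|^2+\rho^2\|h(Y)\|^2+2\rho\,\bigl(S(\mu)-\rho\kappa Q\bigr)\bullet X\\
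    \leq\|\lambda-\mu\|^2+2\rho\,\bigl(S(\mu)\bullet\Xs+\omega\bigr).
  \end{multline*}
\end{proposition}
\begin{proof}
  We have $\lambda-\mu=(\lambda^+-\mu)+\rho\,h(Y)$, as well as $h(Y)=\cA(X-\Xs)$ and $\cA^*(\lambda^+-\mu)=S(\mu)-S$.
  Expanding the square gives
  \begin{equation}\label{eq:identity}
    \|\lambda-\mu\|^2=\|\lambda^+-\mu\|^2+\rho^2\|h(Y)\|^2+2\rho\,(S(\mu)-S)\bullet(X-\Xs).
  \end{equation}
  Now apply Lemma~\ref{thm:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\mu=\ls$ in Proposition~\ref{thm:onestep}.
  Since $\Ss\bullet\Xs=0$ and $\Ss-\rho\kappa Q\succeq\theta\Ss$, we get~\eqref{eq:fejer}.
  Summing over $k$ shows that $\sum_k\cE(X_k)<\infty$, and Lemma~\ref{thm:residual} gives the rest.
\end{proof}

\begin{remark}
  If $p>r$, the run also produces a certificate.
  Indeed, \eqref{eq:test} holds for the vector $z$ in~\eqref{eq:spare}, so
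  $S(\lambda_k)\succeq-(\eps_{2,k}+2\rho\|\cA\|^2\cE(X_k)/\gamma)I$.
  Thus the multipliers are dual feasible in the limit when the tolerances tend to zero.
\end{remark}

\subsection{Sharpness and examples}

\begin{proof}[Proof of Proposition~\ref{thm:sharp}]
  Let $n=p+r$, and split $X$ into blocks $X_{11}\in\SS^p$, $X_{12}\in\RR^{p\times r}$, $X_{22}\in\SS^r$.
  Consider
  \[
    \min_{X\succeq0}\;\gamma\tr X_{11}
    \quad\text{ subject to }\quad
    \sqrt2\,X_{12}=0,\quad\tfrac1{\sqrt n}\tr X=\tfrac r{\sqrt n}.
  \]
  The constraint matrices are orthonormal, so $\|\cA\|=1$.
  The pair $\Xs=\operatorname{diag}(0,I_r)$, $\ls=0$ is optimal, with value $0$ and gap $\gamma$ at rank~$r$.
  We have $\|\sum_iA_i\Xs A_i\|_2=r/2$, and hence $\kappa=r/p$.

  Choose $\lambda$ with $\cA^*(\lambda)=\gamma I$.
  If $Y$ has row blocks $Y_1\in\RR^{p\times p}$ and $Y_2\in\RR^{r\times p}$, then
  \[
    L_\rho(Y,\lambda)=\gamma r-\gamma\|Y_2\|^2+\rho\|Y_1Y_2^T\|^2+\tfrac{\rho}{2n}\bigl(\|Y\|^2-r\bigr)^2 .
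  \]
  Take $Y_1=\sqrt{r/p}\,I_p$ and $Y_2=0$.
  This point is feasible, so $\lambda^+=\lambda$, and its cost is $\gamma r>0$.
  The gradient vanishes there, and $\nabla^2L_\rho[U,U]\geq2(\rho r/p-\gamma)\|U_2\|^2\geq0$.
  So the constant sequence $(Y,\lambda)$ is a run of ALM.
  For $\rho>\gamma/\kappa$ the formula shows that $Y$ is even a local minimum of $L_\rho(\cdot,\lambda)$.
\end{proof}

The admissible penalties need not shrink with the dimension.

\begin{example}[Max-Cut]
  For the constraints $X_{ii}=1$ we have $\sum_iA_i\Xs A_i=I$.
  So every penalty $\rho<\gamma(p-r)/2$ is admissible.
  If $\Xs=\Ys\Ys^T$, then $\|\ls\|=\|\cA^*(\ls)\Ys\|=\|C\Ys\|\leq\sqrt n\,\|C\|_2$.
  With $\lambda_0=0$ and zero tolerances, \eqref{eq:fejer} gives the dimension-free bound
  $\sum_k\frac1n\|h(Y_k)\|^2\leq\|C\|_2^2/\rho^2$.
\end{example}

\begin{example}[Nuclear norm minimization]
  Minimizing the nuclear norm of a rectangular matrix $M$ subject to $\mathcal B(M)=b$ is the case $C=I$, $\cA(X)=\mathcal B(X_{12})$.
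  Here ALM is the method of multipliers proposed in~\cite{RFP}.
  Let $M_\star=U\Sigma V^T$ be feasible of rank~$r$.
  The usual certificate of exact recovery is a matrix $Z=UV^T+Z'$ in the range of $\mathcal B^*$, with $U^TZ'=0$, $Z'V=0$ and $\|Z'\|_2\leq1-\gamma$.
  It yields the optimal pair
  \[
    \Xs=\begin{pmatrix}U\\V\end{pmatrix}\Sigma\begin{pmatrix}U\\V\end{pmatrix}^{\!T},
    \qquad
    \Ss=\begin{pmatrix}I&-Z\\-Z^T&I\end{pmatrix},
  \]
  which has gap $\gamma$ at rank~$r$, and $\kappa\leq\|\mathcal B\|^2\|M_\star\|_2$.
  Thus every recovery theorem proved with such a certificate, as in matrix completion~\cite{CT}, also holds for the factorized method with $p=r$ and an arbitrary starting point.
  No additional measurements are needed.
\end{example}

\section{Degenerate problems and feasibility}\label{s:degenerate}

We now drop the gap assumption.
In Proposition~\ref{thm:onestep} we replace $\ls$ by a nearby point that moves with the penalty.

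\begin{theorem}[Degenerate problems]\label{thm:degenerate}
  Assume that an optimal pair exists, that $\cX$ is bounded, and that every matrix in $\cX$ has rank at most~$p$.
  Let $\rho>0$ be arbitrary, and assume one of the following:
  \begin{enumerate}[label=(\roman*)]
    \item $\rho_k=\rho\,k^{-1/3}$.
    \item $C=0$ and $\rho_k=\rho$. In this case we take $\ls=0$.
  \end{enumerate}
  Then every run of ALM with $\eps_{1,k}^{2/3}+\eps_{2,k}=o(\rho_k)$ satisfies $\frac1N\sum_{k=1}^N\cE(X_k)\to0$.
  Consequently, for each $\eps>0$, the fraction of indices $k\leq N$ with $\dist(X_k,\cX)>\eps$ tends to zero.
\end{theorem}

\begin{proof}
  Choose $\Xs\in\cX$ of maximal rank~$r$, and let $Q$ be the projector onto its kernel.
  Then $QX=0$ for all $X\in\cX$, since otherwise $(X+\Xs)/2$ would have larger rank.
  So the auxiliary SDP
  \[
    \max_{X\succeq0}\;Q\bullet X\quad\text{ subject to }\quad\cA(X)=b,\quad\Ss\bullet X=0
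  \]
  has value zero.
  Its feasible set $\cX$ is nonempty and bounded, so the span of $A_1,\dots,A_m,\Ss$ contains a positive definite matrix.
  Hence its dual is strictly feasible and there is no duality gap.
  Fix $\delta>0$.
  We obtain $y\in\RR^m$ and $\beta\in\RR$ with
  \[
    Z:=\cA^*(y)+\beta\Ss\succeq Q,\qquad Z\bullet\Xs=b^Ty\leq\delta .
  \]

  Put $\mu_k:=\ls-\rho_k\kappa\,y$, so that $S(\mu_k)=(1-\rho_k\kappa\beta)\Ss+\rho_k\kappa Z$.
  Either $\rho_k\to0$ or $\Ss=0$.
  So for all $k$ beyond some $k_0\geq1$,
  \[
    S(\mu_k)-\rho_k\kappa Q\succeq\tfrac12\rho_k\Ss,\qquad
    S(\mu_k)\bullet\Xs\leq\rho_k\kappa\delta,\qquad
    \omega_k\leq\delta\rho_k .
  \]
  Let $u_k:=\|\lambda_k-\mu_k\|$, $v_k:=\|\mu_k-\mu_{k-1}\|$ and $c:=2(\kappa+1)$.
  Proposition~\ref{thm:onestep} gives
  \[
    u_k^2+\rho_k^2\,\cE(X_k)\leq(u_{k-1}+v_k)^2+c\,\delta\rho_k^2\qquad(k>k_0).
  \]
  The penalties are monotone, so $V:=\sum_{k>k_0}v_k$ is finite.
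  Let $T_N:=\sum_{k\leq N}\rho_k^2$, which tends to infinity, and let $M_N:=\max_{k_0\leq k\leq N}u_k$.
  Summation yields
  \[
    u_N^2+\sum_{k_0<k\leq N}\rho_k^2\,\cE(X_k)\leq u_{k_0}^2+2VM_N+V^2+c\,\delta\,T_N .
  \]
  The right side is nondecreasing in~$N$, so it also bounds~$M_N^2$.
  Hence $M_N=O(\sqrt{T_N})$, and the right side equals $(c\delta+o(1))T_N$.
  Finally, $\rho_k\geq\rho_N$ for $k\leq N$, and $T_N\leq3N\rho_N^2$.
  We conclude that $\limsup_N\frac1N\sum_{k\leq N}\cE(X_k)\leq3c\delta$, and $\delta$ was arbitrary.

  By Lemma~\ref{thm:residual}, $\cE$ is bounded away from zero outside any neighborhood of~$\cX$.
  This gives the last claim.
\end{proof}

\begin{remark}
  In case (ii) with $\lambda_0=0$, the first subproblem is the least squares problem $\min_Y\|\cA(YY^T)-b\|^2$.
  It can have spurious local minima even when $\cA$ is injective~\cite{ZJSL}.
  The multiplier updates remove the need for a restricted isometry property.
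  Whenever a matrix of rank $r$ is the only positive semidefinite solution of $\cA(X)=b$, ALM recovers it with $p=r$ and any penalty.
\end{remark}

\section{Regularity of perturbed problems}\label{s:perturbed}

Strict complementarity and nondegeneracy are generic properties~\cite{AHO,BDL}.
Here we show that they hold with an inverse polynomial margin after a random perturbation.
For linear programming, estimates of this kind appear in~\cite{STterm,DST}.
As in~\cite{CM}, our perturbations are uniform on Euclidean balls.

\subsection{Statement of the results}

\begin{definition}\label{def:regular}
  Let $\gamma>0$.
  An instance is \emph{$\gamma$-regular} if it has a unique optimal pair, and the following conditions hold for the projector $P$ onto the range of $\Xs$ and for $Q:=I-P$:
  \begin{enumerate}[label=(\alph*)]
    \item $\Ss\succeq\gamma Q$ and $\Xs\succeq\gamma P$.
    \item $\|\cA(\Delta)\|\geq\gamma\|\Delta\|$ for all $\Delta\in\SS^n$ with $\Delta=P\Delta P$.
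    \item $\|\cA^*(\mu)P\|\geq\frac\gamma2\|\mu\|$ for all $\mu\in\RR^m$.
  \end{enumerate}
\end{definition}

\begin{proposition}\label{thm:gap}
  Fix $\cA,b$, and let $C$ be uniform on a ball of radius~$\sigma$ in which all instances are $R$-bounded.
  With probability at least $1-n^3\gamma/\sigma$, the solution $\Xs$ is unique and belongs to an optimal pair with gap $\gamma$ at rank $r=\rank\Xs$.
\end{proposition}

\begin{proposition}\label{thm:regular}
  Fix $\cA$, and let $b$ and $C$ be independent and uniform on balls of radius~$\sigma$.
  Assume that all these instances are $R$-bounded.
  Then the instance is $\gamma$-regular with probability at least $1-10n^3R\gamma/\sigma$.
\end{proposition}

\begin{theorem}\label{thm:wellposed}
  Let $\sigma,\delta\in(0,1]$.
  There are $R\geq1$ and $\gamma\in(0,1]$, depending only on $n,m,\sigma,\delta$, with $R,\gamma^{-1}\leq\poly(n,m,\sigma^{-1},\delta^{-1})$ and the following property.
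  Let $(\cA,b,C)$ be uniform on a ball of radius $\sigma$ in $(\SS^n)^m\times\RR^m\times\SS^n$ whose center has norm at most one.
  With probability at least $1-\delta$, the instance is infeasible, or unbounded, or both $R$-bounded and $\gamma$-regular.
\end{theorem}

\subsection{An isolation lemma}

Isolation lemmas in discrete optimization say that a random cost has a winner by a clear margin~\cite{MVV,BV}.
We need a version for convex sets, in which the margin is measured along a prescribed normal direction.
We use the standard fact that a semialgebraic map, defined almost everywhere on an open set, is continuously differentiable with locally constant rank on an open subset of full measure~\cite{BCR}.

\begin{lemma}\label{thm:isolation}
  Let $\cK\subset\RR^\ell$ be closed, convex and semialgebraic.
  Let $v:\cK\to\RR^\ell$ be a semialgebraic map with $\|v\|\leq1$, such that each $x\in\cK$ minimizes $\langle v(x),\cdot\rangle$ over~$\cK$.
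  Let $\mathbf B$ be an open ball of radius~$\sigma$ such that $\min_{\cK}\langle c,\cdot\rangle$ is attained for all $c\in\mathbf B$.
  Let $t>0$, and let $c$ be uniform on~$\mathbf B$.
  With probability at least $1-\ell t/\sigma$, the cost $c$ has a unique minimizer~$x$, and the cost $c-t\,v(x)$ lies in $\mathbf B$ and is also minimized by~$x$.
\end{lemma}

\begin{proof}
  We may assume $t<\sigma$.
  The optimal value is a finite concave function of $c\in\mathbf B$, and each minimizer is a supergradient.
  So for almost every $c$ there is a unique minimizer~$x(c)$.
  The maps $x(c)$ and $w(c):=v(x(c))$ are semialgebraic.
  Let $\mathbf B'$ be the concentric ball of radius $\sigma-t$.
  Let $\Omega\subset\mathbf B'$ be an open set of full measure on which both maps are continuously differentiable and $Dx$ has locally constant rank.

  Define $T:\Omega\to\mathbf B$ by $T(c):=c+t\,w(c)$.
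  The point $x(c)$ is the unique minimizer for $c$ and a minimizer for $w(c)$, so it is the unique minimizer for~$T(c)$.
  Therefore $c=T(c)-t\,v(x(T(c)))$.
  Thus $T$ is injective, and every cost in $T(\Omega)$ has the required property.
  It suffices to show that $|\det DT|\geq1$, because then
  \[
    \vol T(\Omega)\geq\vol\mathbf B'=(1-t/\sigma)^\ell\vol\mathbf B\geq(1-\ell t/\sigma)\vol\mathbf B .
  \]

  Fix $c\in\Omega$, and put $H:=-Dx(c)$ and $J:=Dw(c)$.
  As $x$ is the gradient of a concave function, $H$ is symmetric and positive semidefinite.
  By the constant rank theorem, $\ker H$ is the tangent space of the fiber of $x$ through~$c$.
  The map $w$ is constant on this fiber, so $\ker H\subset\ker J$.
  The assumption on $v$ gives $\langle v(x)-v(x'),x-x'\rangle\leq0$ for all $x,x'\in\cK$.
  Differentiating, we get $u^THJu\geq0$ for all real~$u$.

  Let $\zeta\neq0$ be an eigenvalue of~$J$, with complex eigenvector~$u$.
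  Then $Ju\neq0$, so $Hu\neq0$ and $u^*Hu>0$.
  Moreover $\operatorname{Re}(\zeta)\,u^*Hu=\operatorname{Re}(u^*HJu)\geq0$.
  So all eigenvalues of $J$ have nonnegative real part, and $|\det(I+tJ)|\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:gap}]
  Apply Lemma~\ref{thm:isolation} to the feasible set, with $v(X):=Q_X/\sqrt n$ and $t:=\sqrt n\,\gamma$, where $Q_X$ is the projector onto~$\ker X$.
  The hypothesis holds because $Q_X\bullet X'\geq0=Q_X\bullet X$ for $X'\succeq0$.
  The failure probability is at most $\tau(n)\sqrt n\,\gamma/\sigma\leq n^3\gamma/\sigma$.
  Otherwise $\Xs$ is unique and remains optimal for the cost $C-\gamma Q$, where $Q:=Q_{\Xs}$.
  That cost lies in the ball, so it has an optimal pair.
  Hence there is $\ls$ such that $C-\gamma Q-\cA^*(\ls)$ is positive semidefinite and orthogonal to~$\Xs$.
  Then $S(\ls)\succeq\gamma Q$ and $S(\ls)\bullet\Xs=0$.
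\end{proof}

\subsection{Nondegeneracy}

\begin{proof}[Proof of Proposition~\ref{thm:regular}]
  Conditionally on~$b$, Proposition~\ref{thm:gap} gives a unique $\Xs$ and a dual solution with $\Ss\succeq\gamma Q$, except with probability $n^3\gamma/\sigma$.

  Conditionally on~$C$, apply Lemma~\ref{thm:isolation} to $\cK=\{\lambda:S(\lambda)\succeq0\}$ with cost~$-b$.
  Take $v(\lambda):=-\cA(P_\lambda)/(\sqrt nR)$ and $t:=\sqrt nR\gamma$, where $P_\lambda$ is the projector onto $\ker S(\lambda)$.
  The hypothesis holds because $-\cA(P_\lambda)^T(\lambda'-\lambda)=P_\lambda\bullet S(\lambda')\geq0$ for $\lambda'\in\cK$.
  Except with probability $n^3R\gamma/\sigma$, the dual solution $\ls$ is unique and remains optimal for $b':=b-\gamma\cA(P_{\ls})$, which lies in the ball.
  If $X'$ is a primal solution for~$b'$, then $X'+\gamma P_{\ls}$ is a primal solution for~$b$.
  When both events hold, the optimal pair is unique, $P_{\ls}=P$, and condition~(a) is satisfied.

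  For (b) and (c) we bound the derivative of the solution map, by a volume comparison in the style of the Alexandrov-Bakelman-Pucci estimate.
  The map $F(b,C):=(\ls,-\Xs)$ is semialgebraic, and it is defined almost everywhere, by the above with $\gamma\to0$.
  So it is continuously differentiable on an open set $\Omega$ of full measure.
  It is monotone, because any two instances satisfy
  \[
    (\ls-\ls')^T(b-b')-(\Xs-\Xs')\bullet(C-C')=\Ss\bullet\Xs'+\Ss'\bullet\Xs\geq0 .
  \]
  Hence $\mathrm{id}+2\gamma F$ is injective on~$\Omega$, and $\|(I+2\gamma DF)u\|^2\geq\|u\|^2+4\gamma^2\|DF\,u\|^2$ for all~$u$.
  So the absolute value of its Jacobian determinant is at least $\max\{1,2\gamma\|DF\|_2\}$.
  Its image lies in a product of two balls of radius $\sigma+2\gamma R$, of total dimension at most~$2n^2$.
  Comparing volumes,
  \[
    1+\Pr\bigl[\|DF\|_2\geq1/\gamma\bigr]\leq(1+2\gamma R/\sigma)^{2n^2}\leq1+8n^2R\gamma/\sigma .
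  \]
  The last step assumes $4n^2R\gamma/\sigma\leq1$; otherwise the proposition is trivial.

  Suppose that $(b,C)\in\Omega$, that (a) holds, and that $\|DF\|_2<1/\gamma$.
  Let $\Delta=P\Delta P$.
  For small~$s$, the pair $(\Xs+s\Delta,\ls)$ is optimal for $(b+s\cA(\Delta),C)$.
  So $\|\Delta\|\leq\|\cA(\Delta)\|/\gamma$, which is~(b).
  Next let $\mu\in\RR^m$ and $G:=\cA^*(\mu)-Q\cA^*(\mu)Q$.
  For small~$s$, the pair $(\Xs,\ls+s\mu)$ is optimal for $(b,C+sG)$, as its slack matrix is $\Ss-sQ\cA^*(\mu)Q$.
  So $\gamma\|\mu\|\leq\|G\|\leq2\|\cA^*(\mu)P\|$, which is~(c).
  The three failure probabilities add up to at most $10n^3R\gamma/\sigma$.
\end{proof}

\subsection{Boundedness}

It remains to see that perturbing $\cA$ makes the boundedness assumption unnecessary.
To an instance we associate the closed convex sets
\begin{align*}
  \cK_1&:=\{\cA(X)-tb\;:\;X\succeq0,\ t\geq0,\ \tr X+t=1\}\subset\RR^m,\\
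  \cK_2&:=\{(\cA(X),\,C\bullet X+t)\;:\;X\succeq0,\ t\geq0,\ \tr X=1\}\subset\RR^{m+1}.
\end{align*}
If $0\notin\cK_1$, the instance is infeasible.
If $0$ is an interior point of~$\cK_2$, then some $X\succeq0$ has $\cA(X)=0$ and $C\bullet X<0$, so the instance is infeasible or unbounded.

\begin{lemma}\label{thm:slater}
  Let $\|\cA\|,\|b\|,\|C\|\leq3$ and $s\in(0,1]$.
  Assume that $\cK_1$ contains the ball of radius $s$ around~$0$, and that $\dist(0,\cK_2)\geq s$.
  Then the instance is $R$-bounded with $R=\poly(n,s^{-1})$.
\end{lemma}
\begin{proof}
  Separating $0$ from $\cK_2$ gives a unit vector $(-y,\beta)$ with $\beta\geq0$ and $\beta C-\cA^*(y)\succeq sI$.
  Then $\lambda_\circ:=y/(\beta+s/6)$ satisfies $\|\lambda_\circ\|\leq6/s$ and $S(\lambda_\circ)\succeq\frac s4I$.

  Let $a:=s/(6\sqrt n)$.
  The vector $a(b-\cA(I))$ has norm at most~$s$, so it equals $\cA(X)-tb$ for some $X,t$ as in the definition of~$\cK_1$.
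  Then $X_\circ:=(X+aI)/(t+a)$ is strictly feasible, and $\|X_\circ\|\leq a^{-1}+\sqrt n$.
  Both problems are strictly feasible, so optimal pairs exist.
  As $b^T\lambda_\circ\leq\opt\leq C\bullet X_\circ$, the value $|\opt|$ is polynomially bounded.

  Let $(\Xs,\ls)$ be any optimal pair.
  Then $\frac s4\tr\Xs\leq S(\lambda_\circ)\bullet\Xs=\opt-b^T\lambda_\circ$.
  If $\ls\neq0$, write $s\ls/\|\ls\|$ as a point $\cA(X)-tb$ of~$\cK_1$.
  Then $s\|\ls\|=\cA^*(\ls)\bullet X-t\,\opt\leq C\bullet X+|\opt|\leq3+|\opt|$.
\end{proof}

\begin{lemma}\label{thm:layer}
  Let $\cK\subset\RR^\ell$ be closed and convex, and let $g$ be uniform on $[-\sigma_1,\sigma_1]^\ell$.
  Then $\Pr[\dist(g,\partial\cK)\leq s]\leq3\ell^{3/2}s/\sigma_1$.
\end{lemma}
\begin{proof}
  Let $\cK'$ be the closed $s$-neighborhood of~$\cK$, which is convex.
  Suppose that $\dist(g,\partial\cK)\leq s$.
  Then $g\in\cK'$, and a supporting hyperplane of $\cK$ shows that $\cK'$ does not contain the ball of radius $3s$ around~$g$.
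  So one of the $2\ell$ points $g\pm3\sqrt\ell\,s\,e_i$ is outside~$\cK'$.
  For a fixed index and sign, these two conditions confine $g$ to an interval of length $3\sqrt\ell\,s$ on each line parallel to~$e_i$.
  The union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
  Let $z=(\cA,b,C)$, and let $\ell$ be the dimension of the data space.
  If $\xi$ is independent of $z$ and $\|\xi\|\leq\sigma'\leq\sigma$, then the total variation distance between $z$ and $z+\xi$ is at most $1-(1-\sigma'/\sigma)^\ell\leq\ell\sigma'/\sigma$.
  Take $\sigma':=\delta\sigma/(3\ell)$.
  It suffices to construct $\xi$ such that, for each fixed $z$ of norm at most~$2$, the conclusion holds for $z+\xi$ with probability at least $1-2\delta/3$.

  Put $\sigma_1:=\sigma'/(3\sqrt{nm})$ and $s:=\delta\sigma_1/(18(m+1)^{3/2})$.
  We perturb in two stages.
  First draw $(g,g_0)$ uniformly from $[-\sigma_1,\sigma_1]^{m+1}$, and replace $A_i$, $b$, $C$ by $A_i+g_iI$, $b-g$, $C+g_0I$.
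  Then add to $b$ and $C$ independent uniform vectors from the balls of radius~$s/2$.
  The total perturbation has norm at most $2\sqrt{nm}\,\sigma_1+s\leq\sigma'$.

  The first stage translates $\cK_1$ by $g$ and $\cK_2$ by $(g,g_0)$.
  By Lemma~\ref{thm:layer}, with probability at least $1-\delta/3$ the origin is then at distance more than $s$ from both boundaries.
  Condition on such an outcome.
  The second stage moves each set by at most $s/2$ in Hausdorff distance.
  By convexity the origin stays on the same side of each boundary, at distance at least~$s/2$.
  So either all instances reachable in the second stage are infeasible or unbounded, or Lemma~\ref{thm:slater} shows that all of them are $R$-bounded, with $R=\poly(n,s^{-1})$.
  In the latter case Proposition~\ref{thm:regular}, with radius $s/2$ and $\gamma:=\delta s/(60n^3R)$, gives $\gamma$-regularity with probability at least $1-\delta/3$.
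\end{proof}

\section{Complexity estimates}\label{s:complexity}

We now count the total number of steps of the inner method.
Until Theorem~\ref{thm:complete} we work under the following assumptions:
\begin{itemize}
  \item The instance is $R$-bounded, and $\|Y_0\|,\|\lambda_0\|\leq R$.
  \item An optimal pair has gap $\gamma\in(0,1]$ at some rank $r\leq p$.
  \item The penalty is $\rho:=\gamma/(2R^3)$.
\end{itemize}
Then $\kappa\leq R^3$, $\theta\geq\frac12$ and $\rho\|\cA\|^2\leq\frac12$.
Let $Y$ be $(\eps_1,\eta)$-AC for $L_\rho(\cdot,\lambda)$, where $\eps_1\leq\eta^{3/2}$ and $\eta\leq1$.
Then $\omega\leq5\sqrt nR\eta$, and \eqref{eq:fejer} implies
\begin{equation}\label{eq:basic}
  \|\lambda^+-\ls\|^2+\rho^2\cE(YY^T)\leq\|\lambda-\ls\|^2+10\sqrt nR\rho\,\eta .
\end{equation}

\subsection{Perturbing the cost}

We call $X\succeq0$ \emph{$\eps$-optimal} if $\|\cA(X)-b\|\leq\eps$ and $|C\bullet X-\opt|\leq\eps$.

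\begin{theorem}\label{thm:sublinear}
  Let $\eps\in(0,1]$, and set
  \[
    \bar\eps:=\frac{\eps}{4R},\qquad
    \eta:=\frac{\rho\,\bar\eps^{\,2}}{20\sqrt nR},\qquad
    N:=\Bigl\lceil\frac{8R^2}{\rho^2\bar\eps^{\,2}}\Bigr\rceil .
  \]
  Run $N$ iterations of ALM with tolerances $(\eta^{3/2},\eta)$.
  Then the iterate that minimizes $C\bullet X_k+2R\|h(Y_k)\|$ is $\eps$-optimal.
  The total number of steps is $\poly(n,R,\gamma^{-1},\eps^{-1})$.
\end{theorem}
\begin{proof}
  Summing~\eqref{eq:basic} gives, for every $j\leq N$,
  \[
    \|\lambda_j-\ls\|^2+\rho^2\sum_{k=1}^j\cE(X_k)\leq4R^2+\tfrac12N\rho^2\bar\eps^{\,2}\leq N\rho^2\bar\eps^{\,2}\leq9R^2 .
  \]
  So $\|\lambda_k\|$ and $\cE(X_k)$ are polynomially bounded, and so is $\|Y_k\|$ by~\eqref{eq:trace}.
  Proposition~\ref{thm:inner} then bounds the number of steps.
  Moreover, $\cE(X_k)\leq\bar\eps^{\,2}$ for some $k\leq N$.
  By~\eqref{eq:value}, the quantity $C\bullet X_k+2R\|h(Y_k)\|-\opt$ lies between $\Ss\bullet X_k+R\|h(Y_k)\|$ and $\Ss\bullet X_k+3R\|h(Y_k)\|$.
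  Its minimum is therefore at most $\bar\eps^{\,2}+3R\bar\eps\leq\eps$.
  The selected iterate has $\Ss\bullet X_k+R\|h(Y_k)\|\leq\eps$, so it is $\eps$-optimal.
\end{proof}

\begin{corollary}\label{thm:costonly}
  Let $\sigma,\delta\in(0,1]$.
  Fix $\cA,b$, and let $C$ be uniform on a ball of radius $\sigma$ in which all instances are $R$-bounded.
  Set $\gamma:=\delta\sigma/n^3$.
  With probability at least $1-\delta$, the solution $\Xs$ is unique, and for every $p\geq\rank\Xs$ the procedure of Theorem~\ref{thm:sublinear} finds an $\eps$-optimal point in $\poly(n,R,\sigma^{-1},\delta^{-1},\eps^{-1})$ steps.
\end{corollary}
\begin{proof}
  Proposition~\ref{thm:gap} supplies the gap assumption.
\end{proof}

A unique solution is an extreme point, so $\tau(\rank\Xs)\leq m$.
Thus the corollary includes every rank covered by~\cite{CM}.

\subsection{Linear convergence}

For regular instances we can tighten the first-order tolerance geometrically while keeping the second-order tolerance fixed.
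The first inequality of the next lemma is an error bound of the type studied in~\cite{DLY,Ding}, here with a polynomial constant.

\begin{lemma}\label{thm:errorbound}
  There are $K\geq1$ and $\eta_0\in(0,1]$, depending only on $n,R,\gamma$, with $K,\eta_0^{-1}\leq\poly(n,R,\gamma^{-1})$ and the following property.
  Let the instance be $\gamma$-regular, with $r=\rank\Xs\leq p$, and let $d:=\|\lambda-\ls\|\leq2R$.
  Let $Y$ be $(\eps_1,\eta)$-AC for $L_\rho(\cdot,\lambda)$, where $\eps_1\leq\eta^{3/2}$ and $\eta\leq\eta_0$.
  Then $X:=YY^T$, $\cE:=\cE(X)$ and $d_+:=\|\lambda^+-\ls\|$ satisfy
  \begin{align}
    \|X-\Xs\|^2+d_+^2&\leq K(\cE+\eps_1^2),\label{eq:eb}\\
    d_+^2+\tfrac12\rho^2\cE&\leq d^2+16K\eps_1^2.\label{eq:improved}
  \end{align}
\end{lemma}

\begin{proof}
  We write $\lesssim$ for inequalities up to a factor $\poly(n,R,\gamma^{-1})$ that does not depend on $\eta\leq1$.
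  Let $S:=S(\lambda^+)$.
  By \eqref{eq:basic} and~\eqref{eq:trace}, we have $\cE,\|Y\|,\|S\|\lesssim1$.

  We first find a factor of $\Xs$ close to~$Y$.
  Condition (a) of Definition~\ref{def:regular} gives $\|QY\|^2\leq\cE/\gamma$.
  Hence $\|X-PXP\|\leq2\|Y\|\|QY\|\lesssim\sqrt\cE$.
  Since $\cA(PXP-\Xs)=h(Y)-\cA(X-PXP)$, condition~(b) gives $\|PXP-\Xs\|\lesssim\sqrt\cE$.
  In particular $\|X-\Xs\|\lesssim\sqrt\cE$.

  Write $P=VV^T$ with $V^TV=I_r$, and put $M:=V^TXV$ and $M_\star:=V^T\Xs V\succeq\gamma I$.
  As $p\geq r$, there is a polar decomposition $V^TY=M^{1/2}O$ with $O\in\RR^{r\times p}$ and $OO^T=I_r$.
  Let $\Ys:=VM_\star^{1/2}O$, so that $\Ys\Ys^T=\Xs$.
  The matrix $\Delta:=M_\star^{1/2}-M^{1/2}$ satisfies $M_\star-M=M_\star^{1/2}\Delta+\Delta M^{1/2}$.
  Taking the inner product with $\Delta$ gives $\sqrt\gamma\,\|\Delta\|\leq\|M_\star-M\|\lesssim\sqrt\cE$.
  Therefore
  \[
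    U:=\Ys-Y=V\Delta O-QY\qquad\text{satisfies}\qquad\|U\|\lesssim\sqrt\cE .
  \]

  Next, $\cA^*(\ls-\lambda^+)\Ys=(S-\Ss)\Ys=SY+SU$.
  By (a) and~(c), the left side has norm at least $\frac12\gamma^{3/2}d_+$.
  So $d_+\lesssim\eps_1+\sqrt\cE$.
  We can now fix $K$ such that~\eqref{eq:eb} holds and $\|U\|^2\leq K\cE$.

  We turn to~\eqref{eq:improved}.
  If $\cE\geq20\sqrt nR\eta/\rho$, it follows directly from~\eqref{eq:basic}.
  Otherwise~\eqref{eq:eb} gives $d_+^2\lesssim\eta$, and we choose $\eta_0$ so that this implies $RKd_+\leq\rho/8$.
  Since $S\succeq\Ss-Rd_+I\succeq-Rd_+I$, we get
  \[
    S\bullet(\Xs-X)=2\,SY\bullet U+S\bullet UU^T\geq-2\eps_1\sqrt{K\cE}-\tfrac18\rho\,\cE .
  \]
  Insert this in the identity~\eqref{eq:identity} with $\mu=\ls$:
  \[
    d_+^2+\rho^2\cE\leq d^2+4\rho\,\eps_1\sqrt{K\cE}+\tfrac14\rho^2\cE\leq d^2+16K\eps_1^2+\tfrac12\rho^2\cE .\qedhere
  \]
\end{proof}

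\begin{theorem}[Linear convergence]\label{thm:linear}
  Let the instance be $\gamma$-regular, and let $p\geq\rank\Xs$.
  With $K,\eta_0$ as in Lemma~\ref{thm:errorbound}, set
  \[
    q:=\frac{\rho^2}{16K},\qquad
    \eta:=\min\Bigl\{\eta_0,\frac q{17K}\Bigr\},\qquad
    \eps_{1,k}^2:=\eta^3(1-q)^{k-1},\qquad\eps_{2,k}:=\eta .
  \]
  Then each iteration of ALM takes $\poly(n,R,\gamma^{-1})$ steps, and
  \[
    \|X_k-\Xs\|^2+\|\lambda_k-\ls\|^2\leq\poly(n,R,\gamma^{-1})\,(1-q)^k .
  \]
\end{theorem}

\begin{proof}
  Let $d_k:=\|\lambda_k-\ls\|$.
  We show by induction that $d_k^2\leq4R^2(1-q)^k$.
  This is clear for $k=0$.
  If it holds for $k-1$, then Lemma~\ref{thm:errorbound} applies to the $k$-th iteration.
  By~\eqref{eq:eb} we have $\frac14\rho^2\cE(X_k)\geq4q\,d_k^2-\eps_{1,k}^2$.
  So~\eqref{eq:improved} yields
  \[
    (1+4q)\,d_k^2+\tfrac14\rho^2\cE(X_k)\leq d_{k-1}^2+17K\eps_{1,k}^2\leq4R^2(1+q)(1-q)^{k-1}.
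  \]
  Since $1+q\leq(1+4q)(1-q)$, the induction is complete.
  The same display shows that $\cE(X_k)\leq32R^2\rho^{-2}(1-q)^{k-1}$, and the stated rate follows from~\eqref{eq:eb}.

  By~\eqref{eq:trace}, all iterates are polynomially bounded.
  The $k$-th call of the inner method starts with $\cE(X_{k-1})+d_{k-1}^2\leq\poly(n,R,\gamma^{-1})(1-q)^{k-1}$.
  On the other hand, $\max\{\eps_{1,k}^{-2},\eps_{2,k}^{-3}\}=\eta^{-3}(1-q)^{-(k-1)}$.
  The powers of $1-q$ cancel in Proposition~\ref{thm:inner}.
\end{proof}

\begin{theorem}[Polytime optimality]\label{thm:complete}
  Let $\sigma,\delta\in(0,1]$.
  There are a penalty and a sequence of tolerances, depending only on $n,m,\sigma,\delta$, with the following property.
  Let $(\cA,b,C)$ be uniform on a ball of radius $\sigma$ whose center has norm at most one.
  With probability at least $1-\delta$, either \eqref{eq:sdp} is infeasible or unbounded, or it has a unique optimal pair and the following holds.
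  For every $p\geq\rank\Xs$, every starting point with $\|Y_0\|,\|\lambda_0\|\leq1$, and every $\eps\in(0,\frac12]$, the iterates of ALM satisfy
  \[
    \|Y_kY_k^T-\Xs\|+\|\lambda_k-\ls\|\leq\eps
  \]
  after a total of $\poly(n,m,\sigma^{-1},\delta^{-1})\log(1/\eps)$ steps.
\end{theorem}
\begin{proof}
  Take $R$ and $\gamma$ from Theorem~\ref{thm:wellposed}.
  A $\gamma$-regular instance has gap $\gamma$ at rank $r=\rank\Xs$, so Theorem~\ref{thm:linear} applies.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsubsection*{Scope of the assumptions}

When the solution is unique, the condition $p\geq\rank\Xs$ is necessary for any method that outputs $YY^T$.
In the smoothed results $\Xs$ is the solution of the perturbed instance, whose rank may differ from that of the original one.
If the original instance has a gap, then Theorem~\ref{thm:sublinear} applies with no perturbation.

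The boundedness hypothesis of Corollary~\ref{thm:costonly} is weaker than the hypotheses of~\cite{CM}.
A compact feasible set gives a positive definite matrix in the range of~$\cA^*$, and hence a point~$\lambda_\circ$.
Linear independence of the constraint gradients at an optimal factor bounds~$\ls$.
We need no such condition away from the solution, and no nearly feasible starting point.

Lemma~\ref{thm:key} can be applied separately to each block of a block diagonal SDP.
So Theorem~\ref{thm:main} extends to several blocks, with a condition $p_j\geq r_j$ for each of them.
Blocks of size one cover inequality constraints.

\subsubsection*{Choice of the penalty}

Many implementations, including the original one~\cite{BM03}, increase the penalty when the infeasibility does not drop fast enough.
Our guarantees do not cover that rule, and Proposition~\ref{thm:sharp} shows that they cannot.
Smoothing does not help either.
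By Finsler's lemma, the nondegenerate spurious minima of~\cite{WW} are fixed points of ALM for all large penalties.
Our results suggest \emph{lowering} the penalty when the method stalls at a suboptimal point.
By~\eqref{eq:kappa}, dividing the penalty by two is as effective in Theorem~\ref{thm:informal1} as doubling the rank.

Our bounds count steps in exact real arithmetic.
We have not optimized the degrees of the polynomials, and we have not tested numerically how large the penalty can be on typical instances.
The bounds depend polynomially on the conditioning, while interior point methods depend on it only logarithmically.
We leave open whether this difference is necessary.

\begin{problem}
  Is there a choice of penalties and of inner method for which ALM, with $p\geq\rank\Xs$, solves every $R$-bounded $\gamma$-regular instance in $\poly(n,\log(R/\gamma\eps))$ steps?
\end{problem}

\appendix
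\section{Computing AC points}\label{s:inner}

We describe the inner method and prove Proposition~\ref{thm:inner}.
Both the method and the analysis are standard; see for instance~\cite{RW}.
Write $L:=L_\rho(\cdot,\lambda)$.

\subsection{The algorithm}

One \emph{step} at the point $Y$ consists of the following.
\begin{enumerate}[label=\arabic*.]
  \item If \eqref{eq:first} fails, let $U:=\nabla L(Y)$.
  \item Otherwise run a curvature test.
    It either returns a unit direction $U$ with $\nabla^2L(Y)[U,U]\leq-\eps_2$, or it certifies that $\nabla^2L(Y)\succeq-2\eps_2I$.
    In the latter case \eqref{eq:second} holds, and we stop.
  \item Replace $Y$ by $Y+tU$, where $t\in\RR$ minimizes the quartic $L(Y+tU)$.
\end{enumerate}

\begin{remark}
  The curvature test only needs the smallest eigenvalue of the Hessian up to an additive error~$\eps_2$.
  The power method with a random start achieves this, with failure probability~$\delta'$, using $\poly(B,\eps_2^{-1})\log(2np/\delta')$ Hessian-vector products~\cite{KW}.
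  A step therefore accesses the data only through the maps $U\mapsto S(\mu)U$ and $(U,Y)\mapsto\cA(UY^T)$, and it stores $O(np+m)$ numbers.
  In Theorems~\ref{thm:linear} and~\ref{thm:complete} the tolerance $\eps_2$ is fixed, so the cost of a test does not depend on the target accuracy.
\end{remark}

\subsection{Proof of Proposition~\ref{thm:inner}}

For any $\mu\in\RR^m$, completing the square gives
\begin{equation}\label{eq:square}
  L(Y)=b^T\mu+S(\mu)\bullet YY^T+\tfrac1{2\rho}\|\rho\,h(Y)-(\lambda-\mu)\|^2-\tfrac1{2\rho}\|\lambda-\mu\|^2 .
\end{equation}
With $\mu=\lambda_\circ$ we obtain $L(Y)\geq\|Y\|^2/R-\poly(B)$ for all~$Y$.
The initial value of $L$ is at most $\poly(B)$, and $L$ never increases.
So all iterates lie in a ball of radius $B_1=\poly(B)$.
On the ball of radius $B_1+1$, the first three derivatives of $L$ are bounded by some $B_2=\poly(B)\geq1$.

In case~1 we have $\|\nabla L\|>2\eps_1/(1+B_1)$.
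The choice $t=-1/B_2$ moves $Y$ by at most one, and it decreases $L$ by at least
\[
  \frac{\|\nabla L\|^2}{2B_2}\geq\frac{2\eps_1^2}{B_2(1+B_1)^2}.
\]
In case~2 take $t=\pm\eps_2/B_2$, with the sign chosen so that $t\,\nabla L\bullet U\leq0$.
By Taylor's theorem, $L$ decreases by at least $\frac12\eps_2t^2-\frac16B_2|t|^3=\eps_2^3/(3B_2^2)$.
Thus every step but the last one decreases $L$ by at least $\min\{\eps_1^2,\eps_2^3\}/\poly(B)$.

Finally, \eqref{eq:square} with $\mu=\ls$ shows that $\inf L\geq\opt-\frac1{2\rho}\|\lambda-\ls\|^2$.
Hence the total decrease from the starting point $Y$ is at most
\[
  \Ss\bullet YY^T+\tfrac1{2\rho}\|\rho\,h(Y)-(\lambda-\ls)\|^2\leq\cE(YY^T)+\rho^{-1}\|\lambda-\ls\|^2 .
\]
This gives the stated bound on the number of steps.\qed

\end{document}
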